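\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\gp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\gep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Fib}{\operatorname{Fib}}
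\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ot}{\otimes}
\newcommand{\noin}{\noindent}

\begin{document}

\title[Dimension dividing a prime]{Formal codegrees and fusion categories whose dimension divides a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex fusion categories whose global dimension divides a prime $p$ in the ring of algebraic integers. We show that if the dimension is irrational then $p\ge5$, and that for each such $p$ there are exactly $p-1$ of these categories. They are the Galois conjugates of the even parts of the categories of types $A_{p-1}$ and $D_{p+1}$. Neither a braiding nor a pivotal structure is assumed. The proof recovers the character table of the Grothendieck ring from the integrality of its entries and an inequality for the formal codegrees. As a consequence we classify the fusion categories whose dimension has degree $d\ge2$ and norm $p^a$ with $a\le d$.
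\end{abstract}
\maketitle

\section*{introduction}

A group of prime order is cyclic. Kac \cite{k} and Zhu \cite{z} proved the corresponding fact for Hopf algebras, and Etingof, Nikshych and Ostrik \cite[Cor.~8.30]{eno} proved it for fusion categories of prime Frobenius--Perron dimension. The dimension of a fusion category, however, is a cyclotomic integer, and among cyclotomic integers a prime has many divisors. The full analogue of the problem is thus to find the fusion categories whose dimension \emph{divides} a prime.

Two families of examples come from quantum $\mathfrak{sl}_2$. For a prime $p\ge5$, the even parts $\cA_p$ and $\cD_p$ of the categories of types $A_{p-1}$ and $D_{p+1}$ satisfy
$$\dim\cA_p=\frac{p}{4\sin^2(\pi/p)},\qquad \dim\cD_p=\frac{p}{4\sin^2(\pi/2p)}.$$
We show that, up to Galois conjugation, there are no other examples of irrational dimension.

The categories of global dimension exactly $p$ are the subject of the recent preprint \cite{pr}. Its last section turns to irrational dimensions and states conjectures about those of small norm. Among modular categories, the Galois conjugates of $\cA_p$ were characterized by Ng, Wang and Zhang \cite{nwz} in terms of a transitive Galois action. Our approach descends from the work of Ostrik \cite{o1,o2,o3}, who introduced formal codegrees and bounded them by means of the twist of the Drinfeld center.

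\bigskip We now describe the contents. In the preliminaries we attach to a fusion category $\cC$ two rings, its Grothendieck ring $R^+$ and a signed version $R^-$. Each irreducible character $\varphi$ of either ring has a {\bf formal codegree} $f_\varphi$, which divides $\dim\cC$. The number $\FP\cC$ is a formal codegree of $R^+$, and $\dim\cC$ is one of $R^-$.

\bigskip In \S2 we show that the numbers $1/f_\varphi$ vary little under the Galois group. Denote by $\langle y\rangle$ the average of a cyclotomic number $y$ over the automorphisms that fix all roots of unity of order prime to $p$.

\medskip\noin{\bf Theorem \ref{variance}:} Let $\cC$ be a fusion category, $p$ an odd prime, and $R$ one of the rings $R^\pm$. Then
$$\sum_{\varphi\in\Irr R}\left(\frac1{f_\varphi}-\Big\langle\frac1{f_\varphi}\Big\rangle\right)^2<\frac1p.$$

\medskip If the numbers $p/f_\varphi$ are algebraic integers, this leaves room for only one irrational Galois orbit of them, consisting of translates of Gaussian periods up to sign.

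\bigskip In \S3 we combine this with congruences modulo $p$. The congruences follow the treatment of association schemes of prime order by Hanaki \cite{h} and Hanaki--Uno \cite{hu}, which goes back to Brauer's work on blocks of defect one \cite{br}. They lead to the whole character table.

\medskip\noin{\bf Theorem \ref{rules}:} Let $\cC$ be a fusion category. Assume that the formal codegrees of its Grothendieck ring divide a prime $p$ and are not all rational. Then $p\ge5$, and $\cC$ has the fusion rules of $\cA_p$ or of $\cD_p$.

\bigskip In \S4 we pass from fusion rules to categories and obtain the main result.

\medskip\noin{\bf Theorem \ref{main}:} Let $\cC$ be a fusion category whose global dimension is irrational and divides a prime $p$. Then $p\ge5$, and $\cC$ is tensor equivalent to a Galois conjugate of $\cA_p$ or of $\cD_p$. It is determined up to equivalence by its dimension.

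\medskip If $\dim\cC$ has degree $d$ over $\Q$, then it divides $p$ exactly when its norm is $p^a$ with $a\le d$. So Theorem \ref{main} settles this range for all $d\ge2$ (compare \cite[Conj.~6.4]{pr}). We do not treat $a>d$, and we leave the rational case $\dim\cC=p$ to \cite{pr}.

\section{Preliminaries}

All fusion categories are over $\C$, and our general reference is \cite{egno}. Divisibility is meant in the ring of algebraic integers. For $\sigma\in\operatorname{Aut}\C$, the Galois conjugate $\cC^\sigma$ has the fusion rules of $\cC$ and global dimension $\sigma(\dim\cC)$.

\medskip For $n\ge5$ set $[j]=\sin(j\pi/n)/\sin(\pi/n)$. Let $\cA_n$ be the even part of the semisimplified Temperley--Lieb category at $q=e^{\pi i/n}$. Its simple objects have dimensions $[j]$, with $j<n$ odd, and
$$\dim\cA_n=\FP\cA_n=\frac{n}{4\sin^2(\pi/n)}.$$
Thus $\cA_5$ is the unitary Fibonacci category $\Fib$.

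When $n=2p$ with $p$ an odd prime, $\cA_n$ has a single nontrivial invertible object $J$, and $\one\oplus J$ is a commutative algebra \cite{ko}. We denote by $\cD_p$ the fusion category of its modules in $\cA_n$. It has rank $(p+3)/2$ and half the dimension of $\cA_{2p}$. Note that $4\sin^2(\pi/p)$ and $4\sin^2(\pi/2p)$ are algebraic integers of degree $(p-1)/2$, with norms $p$ and $1$ respectively.

\begin{definition} A {\bf signed based ring} is a ring $R$ with a finite $\Z$-basis $v_0=1,v_1,\dots$ and an anti-involution $*$ permuting the elements $\pm v_i$, such that $\tau(v_iv_j^*)=\delta_{ij}$. Here $\tau$ denotes the coefficient of $v_0$.
\end{definition}

The map $\tau$ is then a trace, $R$ is self-dual for the form $\tau(yz)$, and $R\ot\C$ is a $C^*$-algebra. Let $\Irr R$ be its set of irreducible characters. They satisfy $\varphi(v_i^*)=\overline{\varphi(v_i)}$. The {\bf formal codegrees} $f_\varphi$ are defined by
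\begin{equation}\label{tau}\tau=\sum_{\varphi\in\Irr R}\frac{\varphi}{f_\varphi}.\end{equation}
The central primitive idempotents and the orthogonality relations are
\begin{equation}\label{idem}
E_\varphi=\frac1{f_\varphi}\sum_i\varphi(v_i^*)v_i,\qquad
\sum_i\varphi(v_i)\overline{\psi(v_i)}=\delta_{\varphi\psi}\,f_\varphi\,\varphi(1).
\end{equation}
Hence $f_\varphi$ is a positive algebraic integer. Since $\sigma(f_\varphi)=f_{\sigma\varphi}$, it is totally positive.

\medskip Let $\cC$ be a fusion category and $\tilde\cC$ its sphericalization \cite[Rem.~3.1, Prop.~5.14]{eno}. This is a spherical $\Z/2$-equivariantization of $\cC$, of dimension $2\dim\cC$. The sign representation of $\Z/2$ is an invertible object $b$ of dimension $-1$, and $\operatorname{Rep}\Z/2$ lifts to a symmetric subcategory of the center $\cZ=\cZ(\tilde\cC)$. Each simple $V\in\cC$ has two lifts $\tilde V$ and $b\ot\tilde V$, and $(\dim\tilde V)^2$ is the squared norm of $V$. Set
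$$R^+=K_0(\tilde\cC)/(b-1),\qquad R^-=K_0(\tilde\cC)/(b+1).$$
These are signed based rings, both of the same rank as $\cC$, and $R^+=K_0(\cC)$. The character $\FP$ of $R^+$ has codegree $\FP\cC$, and the character $\dim$ of $R^-$ has codegree $\dim\cC$.

Each $\varphi\in\Irr R^\pm$ is also a character of $K_0(\tilde\cC)$, where its codegree is $2f_\varphi$. Its values are cyclotomic \cite[Th.~8.51]{eno}.

\medskip Let $s$ be the $S$-matrix of $\cZ$ divided by $\dim\tilde\cC$, and let $T=\diag(\theta_Y)$ be the matrix of twists. We shall use three known facts.

\medskip\noin{\rm (Z1)} Sending $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $s$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $T$ defines a unitary representation $\rho$ of $SL_2(\Z/N)$, for any multiple $N$ of the order of $T$. Its matrices have entries in $\Q(\zeta_N)$ \cite{mu,ns2}.

\medskip\noin{\rm (Z2)} If $\sigma_k(\zeta_N)=\zeta_N^k$, then $\sigma_k(s)=\rho(\diag(k,k^{-1}))\,s$ \cite[Th.~II, Rem.~4.5]{dln}.

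\medskip\noin{\rm (Z3)} The characters $\varphi\in\Irr R^\pm$ correspond to distinct simple objects $Y_\varphi\in\cZ$ with
$$s_{Y_\varphi,\one}=\frac1{2f_\varphi},\qquad s_{Y_\varphi,b}=\frac{\varphi(b)}{2f_\varphi},\qquad\theta_{Y_\varphi}=1.$$
They are the summands of the object of $\cZ$ induced from $\one$ \cite[Th.~2.13]{o3}, and the twist of that object is the identity.

\medskip By (Z3), $\dim\cC/f_\varphi=\dim Y_\varphi$. Therefore
\begin{equation}\label{div}f_\varphi\ \text{ divides }\ \dim\cC\qquad\text{for all }\varphi\in\Irr R^\pm.\end{equation}

\medskip We end with some arithmetic. Let $p$ be an odd prime, $\zeta$ a primitive $p$-th root of unity, and $\gp=(1-\zeta)$. Let $L\subset\Q(\zeta)$ have degree $t\ge2$, write $\Tr=\Tr_{L/\Q}$, and let $U\subset\F_p^\times$ be the subgroup of order $e=(p-1)/t$. The {\bf periods}
$$\eta_g=\sum_{h\in gU}\zeta^h,\qquad g\in\F_p^\times/U,$$
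form a $\Z$-basis of the ring of integers $\cO_L$. They satisfy
$$\sum_g\eta_g=-1,\qquad\eta_g\equiv e\pmod\gp,\qquad\Tr(\eta_g\overline{\eta_h})=p\delta_{gh}-e.$$
For $y\in L$ set $\Var(y)=\sum_\sigma|\sigma(y)-\frac1t\Tr y|^2$, where $\sigma$ runs over $\operatorname{Gal}(L/\Q)$. If $y=\sum a_g\eta_g$, then
\begin{equation}\label{form}
\begin{gathered}
\Tr|y|^2=p\sum a_g^2-e\Big(\sum a_g\Big)^2,\\
\Var(y)=\Tr|y|^2-\frac{(\Tr y)^2}{t}=\frac pt\sum_{\{g,h\}}(a_g-a_h)^2.
\end{gathered}
\end{equation}

\begin{lemma}\label{periods} Let $0\ne y\in\cO_L$.

{\rm (i)} If $y\notin\Z$ then $\Var(y)\ge p(t-1)/t$. If moreover $\Var(y)<p$, then equality holds and $y=c\pm\eta_g$ for some $g$ and some $c\in\Z$.

{\rm (ii)} If $y\notin\Z$ then $\Tr|y|^2\ge p-e$, with equality only for $y=\pm\eta_g$.

{\rm (iii)} If $y\in\gp$ then $\Tr|y|^2\ge2p$.
\end{lemma}
\begin{proof}
(i) The $a_g$ are not all equal. If their maximum is attained $m$ times, then the last sum in \eqref{form} is at least $m(t-m)\ge t-1$. It is less than $t$ only if $m\in\{1,t-1\}$ and each remaining $a_g$ is smaller than the maximum by $1$.

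(ii) By (i), the integer $\Tr|y|^2$ is at least $p-e-1/t$, hence at least $p-e$. In the case of equality $\Var(y)<p$, so (i) gives $(\Tr y)^2=1$. Then $\sum a_g^2=1$ by \eqref{form}.

(iii) Here $p$ divides $\Tr y=-\sum a_g$, so it divides $\Tr|y|^2$. If $\Tr y=0$, then $\Tr|y|^2=p\sum a_g^2\ge2p$. Otherwise $\Tr|y|^2\ge p^2/t>p$.
\end{proof}

\section{Some properties of the formal codegrees}

We begin with a standard computation in the Hecke algebra of $SL_2$. Let $N=p^aM$ with $a\ge1$ and $p\nmid M$, and view $G=SL_2(\Z/p^a)$ as a direct factor of $SL_2(\Z/N)$. Let $\rho$ be a unitary representation of $SL_2(\Z/N)$ and put $s=\rho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

Denote by $P$ the orthogonal projection onto the vectors fixed by the upper unitriangular subgroup of $G$, and by $A$ the one onto the vectors fixed by the diagonal subgroup of $G$. Note that $A$ commutes with $P$ and with $s$.

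\begin{lemma}\label{hecke} If $Pv=v$ and $Av=0$, then $\|Psv\|^2\le\frac1p\|v\|^2$.
\end{lemma}
\begin{proof}
The component of $s$ in $SL_2(\Z/M)$ is unitary and commutes with $P$. So we may replace $s$ by its component $w$ in $G$. Then
$$\|Pwv\|^2=\frac1{p^a}\sum_{c\in\Z/p^a}\left(\rho\begin{pmatrix}1&0\\c&1\end{pmatrix}v,\;v\right).$$
For a unit $c$ we have
$$\begin{pmatrix}1&0\\c&1\end{pmatrix}=
\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}
\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}.$$
Since $Pv=v$, the corresponding term equals $(w\rho(\diag(c,c^{-1}))v,v)$. These terms add up to a multiple of $(wAv,v)=0$. There remain $p^{a-1}$ terms, each of absolute value at most $\|v\|^2$.
\end{proof}

Recall that $\langle y\rangle$ is the average of $y$ over the automorphisms fixing the roots of unity of order prime to $p$. We prove:

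\begin{theorem}\label{variance}
Let $\cC$ be a fusion category, $p$ an odd prime, and $R$ one of the rings $R^\pm$. Then
$$\sum_{\varphi\in\Irr R}\left(\frac1{f_\varphi}-\Big\langle\frac1{f_\varphi}\Big\rangle\right)^2<\frac1p.$$
\end{theorem}
\begin{proof}
Take $\rho$ as in (Z1), with $N$ divisible by $p$. It acts on the space with orthonormal basis $\{[Y]\}$, where $Y$ runs over the simple objects of $\cZ$. The image of $P$ is spanned by those $[Y]$ for which $\theta_Y$ has order prime to $p$.

Put $z=[\one]\pm[b]$, with the sign of $R$, and $u=sz$. By (Z3),
$$u_{Y_\varphi}=\frac1{f_\varphi}\qquad(\varphi\in\Irr R).$$
The object $b$ has dimension $-1$ and centralizes itself. Hence $s_{b\ot Y,W}=-s_{Y,W}$ for $W=\one$ and $W=b$, and so
$$u_{b\ot Y_\varphi}=-\frac1{f_\varphi}.$$
In particular the objects $Y_\varphi$ and $b\ot Y_\varphi$, $\varphi\in\Irr R$, are all distinct. Since $\theta_b=\pm1$ and the double braiding of $b$ with a simple object is $\pm1$, all these objects have twist $\pm1$.

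Let $v=z-Az$, so that $Pv=v$, $Av=0$ and $sv=u-Au$. As $z$ is a rational vector, (Z2) gives $(Au)_Y=\langle u_Y\rangle$ for all $Y$. The codegrees are totally positive, hence $\|Az\|=\|Au\|>0$ and $\|v\|^2<2$. By Lemma \ref{hecke},
$$2\sum_{\varphi\in\Irr R}\left(\frac1{f_\varphi}-\Big\langle\frac1{f_\varphi}\Big\rangle\right)^2\le\|Psv\|^2<\frac2p.\qedhere$$
\end{proof}

From here to the end of \S3, $R$ is one of the rings $R^\pm$ of a fusion category, $p$ is a prime, and we assume:

\medskip
\centerline{$(*)$\quad{\it the formal codegrees of $R$ divide $p$ and are not all rational.}}
\medskip

\noin Set $x_\varphi=p/f_\varphi$. These are totally positive algebraic integers dividing $p$. Evaluating \eqref{tau} at $1$ gives the class equation
\begin{equation}\label{class}\sum_{\varphi\in\Irr R}\varphi(1)\,x_\varphi=p.\end{equation}

\begin{proposition}\label{orbit} Assume $(*)$. Then:

{\rm (i)} $p\ge5$, and all characters of $R$ take values in $\Q(\zeta)$.

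{\rm (ii)} The characters $\varphi$ with $x_\varphi\ne1$ form a single Galois orbit.

{\rm (iii)} Let $\varphi_0$ belong to this orbit, let $K$ be its field of values, and put $x=x_{\varphi_0}$. Then $K=\Q(x)$ is a real field of degree $t\ge2$, and
$$x=c+\gep\eta,\qquad c\in\Z,\quad\gep=\pm1,$$
where $\eta$ is a period of $K$. In particular $\Var(x)=p(t-1)/t$.
\end{proposition}
\begin{proof}
(i) The mean of $x_\varphi$ over a Galois orbit is at least its geometric mean, hence at least $1$. It exceeds $1$ if $x_\varphi$ is irrational. So by \eqref{class} every orbit has fewer than $p$ elements. As some orbit has at least two, $p$ is odd.

Let $\mathfrak r$ be a prime of $\overline\Q$ not above $p$, and let $\sigma$ lie in its inertia group. By \eqref{idem} the idempotents $E_\varphi$ and $E_{\sigma\varphi}$ are integral at $\mathfrak r$ and have the same reduction. This reduction is nonzero, so they are not orthogonal, and $\sigma\varphi=\varphi$. Thus $\Q(\varphi)$ is an abelian field unramified at all finite primes other than $p$. Its degree is less than $p$, so it lies in $\Q(\zeta)$. Finally $\Q(\zeta)$ contains an irrational real number, hence $p\ge5$.

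(ii), (iii). A rational $x_\varphi$ is a positive integer dividing $p$. It is less than $p$ by \eqref{class}, so it equals $1$.

Multiply the inequality of Theorem \ref{variance} by $p^2$. An orbit with irrational $x_\varphi$ contributes $\Var(x_\varphi)$ to the left side, computed in the field $\Q(\varphi)$. By Lemma \ref{periods}(i) this is at least $p/2$, while the total is less than $p$. So there is only one such orbit, and the same lemma gives $x=c\pm\eta$. A period generates its field, and $x$ is real.
\end{proof}

\section{The character table}

We keep the assumption $(*)$ and the notation of Proposition \ref{orbit}. Put $e=(p-1)/t$, an even number since $K$ is real. For a Galois orbit $O\subset\Irr R$ set
$$E_O=\sum_{\varphi\in O}E_\varphi,\qquad w_O=\sum_{\varphi\in O}\varphi(1)x_\varphi.$$
The $w_O$ are positive integers with sum $p$.

The next lemma adapts arguments of \cite{h,hu} for association schemes.

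\begin{lemma}\label{local}
{\rm (i)} $R\ot\overline\F_p$ has only one simple module. It is one-dimensional and comes from a ring homomorphism $\delta:R\to\F_p$.

{\rm (ii)} For each orbit $O$ and each $y\in R\ot\Z_p$,
$$pE_O\,y\equiv w_O\,\delta(y)\sum_i\delta(v_i^*)v_i\pmod p.$$

{\rm (iii)} There are at most two orbits.
\end{lemma}
\begin{proof}
(i) Let $W$ be the ring of integers of a finite unramified extension of $\Q_p$, and let $y\in R\ot W$ be an idempotent. Then $\varphi(y)$ is an integer between $0$ and $\varphi(1)$. It is constant on each orbit, because every automorphism of $\Q(\zeta)$ extends to one of $W[\zeta]$ over $W$. Therefore
$$p\,\tau(y)=\sum_\varphi\varphi(y)x_\varphi$$
is an integer between $0$ and $p$. It lies in $pW$, so it is $0$ or $p$, and $y$ is $0$ or $1$. Since idempotents lift, $R\ot\overline\F_p$ has no nontrivial idempotents. Its only simple module is then one-dimensional, and by uniqueness it is defined over $\F_p$.

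(ii) It suffices to take $y\in R$. By (i), $z-\delta(z)$ is nilpotent modulo $p$ for each $z\in R$. So all eigenvalues of $z$ are congruent to $\delta(z)$ at every prime above $p$, and
\begin{equation}\label{cong}\varphi(z)\equiv\varphi(1)\,\delta(z)\pmod\gp.\end{equation}
Apply this to the coefficient of $v_i$ in $pE_Oy$, which is the integer $\sum_{\varphi\in O}x_\varphi\,\varphi(yv_i^*)$.

(iii) For distinct orbits $O$ and $O'$, part (ii) shows that $w_{O'}E_O-w_OE_{O'}$ belongs to $R$. If there were a third orbit, this element would have the eigenvalues $w_{O'}$ and $0$. They are not congruent, as $0<w_{O'}<p$.
\end{proof}

The following proof uses the classical idealizer argument for hereditary orders (see \cite[\S39]{r}).

\begin{proposition}\label{comm} The ring $R$ is commutative.
\end{proposition}
\begin{proof}
If there is one orbit, then $\varphi_0(1)\Tr_Kx=p$ and $\Tr_Kx>1$. Hence $\varphi_0(1)=1$.

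Suppose that there are two orbits, and let $O$ be either of them. Set
$$R_p=R\ot\Z_p,\qquad\Lambda=E_OR_p,\qquad\mathfrak m=\Lambda\cap R_p.$$
Since $p\nmid w_O$, Lemma \ref{local}(ii) gives $\mathfrak m=E_O\ker\delta$. Thus $\Lambda$ is a local ring with radical $\mathfrak m$, and $\Lambda/\mathfrak m=\F_p$.

As $R_p$ is self-dual, $\Lambda$ and $\mathfrak m$ are dual lattices in $\Lambda\ot\Q$. So if $y\in\Lambda\ot\Q$ satisfies $y\mathfrak m\subset\mathfrak m$, then $\tau(y\mathfrak m)\subset\Z_p$, and $y\in\Lambda$.

The ideal $\mathfrak m$ is nilpotent modulo $p\Lambda$. Hence there is $y\in p^{-1}\Lambda$ with $y\notin\Lambda$ and $y\mathfrak m\subset\Lambda$. By the above, the right ideal $y\mathfrak m$ is not contained in $\mathfrak m$, so it equals $\Lambda$. Then $y$ has an inverse $\varpi\in\mathfrak m$, and $\mathfrak m=\varpi\Lambda$.

Now $\Lambda=\Z_p+\varpi\Lambda$, and iterating gives $\Lambda=\Z_p[\varpi]+p\Lambda$. By Nakayama's lemma $\Lambda=\Z_p[\varpi]$ is commutative.
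\end{proof}

If there is a second orbit, let $\varphi_1$ be one of its characters, with field of values $K_1$ of degree $t_1$. Otherwise put $t_1=0$. By \eqref{class},
\begin{equation}\label{t1}t_1=p-\Tr_Kx=mt+1+\gep,\qquad\text{where }m=e-c.\end{equation}
For a basis element $v$, the equality $\tau(vv^*)=1$ reads
\begin{equation}\label{row}\Tr_K\big(x\,\varphi_0(v)^2\big)+\Tr_{K_1}|\varphi_1(v)|^2=p,\end{equation}
where the second term is absent if $t_1=0$.

We can now determine all the codegrees.

\begin{theorem}\label{codegrees} Assume $(*)$. Then $t=(p-1)/2$, and for a suitable choice of $\zeta$ one of the following holds:

{\rm (A)} $x=2-\zeta-\zeta^{-1}$, $t_1=0$, and $R$ has rank $(p-1)/2$.

{\rm (D)} $x=2+\zeta+\zeta^{-1}$, $t_1=2$, and $R$ has rank $(p+3)/2$.
\end{theorem}
\begin{proof}
Write ${\rm N}$ for the norm from $K$ to $\Q$.

\medskip\noin{\it Step 1. If $t_1=0$, then $x=e-\eta$ for some period $\eta$, and ${\rm N}(x)=p$.}

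By \eqref{t1}, either $\gep=-1$ and $m=0$, or $\gep=1$, $m=-1$ and $t=2$. In the second case $x=e+1+\eta=e-\eta'$, where $\eta'$ is the other period. So $x$ has the stated form, and $x\in\gp$.

The character $\varphi_0$ identifies $R$ with a sublattice of $\cO_K$ which is self-dual for the form $\Tr_K(xyz)/p$. Hence $\cO_K$ contains its own dual $(p/x)\mathfrak d^{-1}$, where $\mathfrak d$ is the different. At the prime of $K$ above $p$, the valuation of $p$ is $t$ and that of $\mathfrak d$ is $t-1$. So $x$ has valuation $1$ there. As $x$ divides $p$, we get ${\rm N}(x)=p$.

\medskip\noin{\it Step 2. If $t_1>0$, then $t_1=2$, $x=e+\eta$ for some period $\eta$, and ${\rm N}(x)=1$.}

Now $\Tr_Kx$ is prime to $p$. So $x\notin\gp$, and $x$ is a totally positive unit. By \eqref{t1}, $m\ge0$ and $t_1\ge2$. If $m=0$, then $\gep=1$ and the claim holds. Assume then that $m\ge1$.

Choose a basis element $v$ with $\varphi_1(v)\notin\Z$. If $\varphi_0(v)=0$, then $\varphi_1(v)\in\gp$ by \eqref{cong}, and Lemma \ref{periods}(iii) contradicts \eqref{row}. So $x\varphi_0(v)^2$ is a totally positive algebraic integer. By \eqref{row} and Lemma \ref{periods}(ii),
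\begin{equation}\label{tt}t\le\Tr_K\big(x\,\varphi_0(v)^2\big)\le\frac{p-1}{t_1}.\end{equation}
In particular $t_1\le e$.

The conjugates of $x$ have mean $(p-t_1)/t$. Their deviations from the mean have sum $0$ and sum of squares $p(t-1)/t$. By the Cauchy--Schwarz inequality each deviation is at most $(t-1)\sqrt p/t$ in absolute value. Some conjugate of the irrational unit $x$ is less than $1$, so
$$p-t_1-(t-1)\sqrt p<t.$$
Substituting $t_1\le(p-1)/t$ and multiplying by $t/(t-1)$, we obtain
$$(\sqrt p-t-1)(\sqrt p+1)<0.$$
Thus $te+1=p<(t+1)^2$, and
$$t_1\le e\le t+1.$$
By \eqref{t1} this forces $m=1$, $\gep=-1$ and $t_1=t$. Then $x=e-1-\eta\equiv-1\pmod\gp$, and ${\rm N}(x)=1$ shows that $t$ is even. Since $e$ is even as well, $e=t$.

So equality holds in \eqref{tt}, and $x\varphi_0(v)^2=1$. That is, $x=y^2$ for some irrational $y\in\cO_K$, and $\Tr_Ky^2=p-e$. By Lemma \ref{periods}(ii), $y=\pm\eta_g$. Reducing modulo $2\cO_K$ we find
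$$\eta_{2g}\equiv y^2=x\equiv1+\eta\equiv\sum_{\eta_h\ne\eta}\eta_h.$$
The periods form a basis, hence $t=2$. Then $e=t_1=2$, and $x=1-\eta=2+\eta'$ for the other period $\eta'$, as claimed.

\medskip\noin{\it Step 3. In both cases $e=2$.}

We may now write $x=e+\gep\eta$, where ${\rm N}(x)=p$ if $\gep=-1$, and ${\rm N}(x)=1$ if $\gep=1$. Consider the positive numbers
$$2+\gep(\zeta^h+\zeta^{-h}),\qquad h\in\F_p^\times/\{\pm1\}.$$
Their product is also $p$ if $\gep=-1$, and $1$ if $\gep=1$. They fall into $t$ groups of $e/2$ numbers, whose sums are the conjugates of $x$. The inequality of arithmetic and geometric means, applied to each group, gives
\begin{equation}\label{agm}{\rm N}(x)\ge(e/2)^t\,{\rm N}(x)^{2/e}.\end{equation}
If $\gep=1$, this shows that $e=2$.

Let $\gep=-1$. If $t=2$, then $x=(p\pm\sqrt p)/2$ has norm $p(p-1)/4$, so $p=5$ and $e=2$. Let $t\ge3$. For $e=4$, \eqref{agm} gives $4^t\le4t+1$. For $e\ge6$ it gives $(e/2)^t\le et+1$. Both inequalities are false.
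\end{proof}

For $R=R^+$, positivity of the dimensions gives the entries of the character table as well.

\begin{proposition}\label{table} Assume $(*)$ for $R=K_0(\cC)$. Put $n=p$ in case {\rm(A)} and $n=2p$ in case {\rm(D)}. Then we may take $\varphi_0=\FP$ and $x=4\sin^2(\pi/n)$. Moreover:

{\rm (i)} For each odd $j$ with $1\le j\le p-2$, $\cC$ has a simple object $X_j$ with $\FP X_j=[j]$. In case {\rm(A)} there are no others.

{\rm (ii)} In case {\rm(D)}, $\varphi_1(X_j)$ is the sign congruent to $[j]$ modulo $\gp$. There are two further simple objects $Q_1$ and $Q_2$, both of Frobenius--Perron dimension $x^{-1/2}$. The values $\varphi_1(Q_1)$, $\varphi_1(Q_2)$ are the two periods of $K_1$, multiplied by the sign that makes them congruent to $x^{-1/2}$ modulo $\gp$.
\end{proposition}
\begin{proof}
Since $|\varphi(V)|\le\FP V$ for all $\varphi$ and all objects $V$, the character $\FP$ has the largest codegree. The least conjugate of $x$ is $4\sin^2(\pi/n)$, and in case (D) it is less than $1$. This proves the first assertion.

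Write $x=|\xi+\gep\xi^{-1}|^2$, where $\xi$ is a primitive $p$-th root of unity, with $\gep=-1$ in case (A) and $\gep=1$ in case (D). For a simple object $V$ set
$$y_V=(\xi+\gep\xi^{-1})\FP V.$$
The first term of \eqref{row} is then $\Tr_K|y_V|^2$.

\medskip In case (A), $y_V$ is a purely imaginary element of $\Z[\xi]$. So $y_V=\sum_{k=1}^ta_k(\xi^k-\xi^{-k})$ with $a_k\in\Z$, and \eqref{row} becomes $p\sum a_k^2=p$. Hence $\FP V=[k]$ for some $0<k<p$, and $k$ may be taken odd because $[k]=[p-k]$. There are $t$ simple objects, and $\FP$ is injective on $R$. So each of these $t$ values occurs once.

\medskip In case (D), $0\ne y_V\in\cO_K$. If $\varphi_1(V)=0$, then $y_V\in\gp$ by \eqref{cong}, contrary to \eqref{row} and Lemma \ref{periods}(iii). Thus $\varphi_1$ does not vanish on simple objects.

Suppose that $\varphi_1(V)\notin\Z$. By Lemma \ref{periods}(ii), $\Tr_{K_1}|\varphi_1(V)|^2\ge p-t=t+1$, while $\Tr_Ky_V^2\ge t$. By \eqref{row} both are equalities. So $y_V=\pm1$, and $\varphi_1(V)$ is a period of $K_1$ up to sign, with $\Var(\varphi_1(V))=p/2$.

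The orthogonality relations \eqref{idem} give
$$\sum_V\Var(\varphi_1(V))=p,\qquad\sum_V\Tr_{K_1}|\varphi_1(V)|^2=2p.$$
By the first of these there are exactly two such objects, $Q_1$ and $Q_2$. By the second, the remaining $t$ objects satisfy $\sum\varphi_1(V)^2=t$. So for each of them $\varphi_1(V)=\pm1$ and $\Tr_Ky_V^2=p-2$.

As $t$ does not divide $p-2$, such a $y_V$ is irrational, and Lemma \ref{periods}(ii) gives $y_V=\pm2\cos(2\pi k/p)$ with $1\le k\le t$. Therefore $\FP V=[j]$, where $j=|p-4k|$ is odd and at most $p-2$.

The signs of the values of $\varphi_1$ are determined by \eqref{cong}. Finally, an element of $R$ is determined by its values under $\varphi_0$ and $\varphi_1$. So no $j$ is repeated, and $\varphi_1(Q_1)\ne\varphi_1(Q_2)$.
\end{proof}

Summing up, we have:

\begin{theorem}\label{rules}
Let $\cC$ be a fusion category. Assume that the formal codegrees of its Grothendieck ring divide a prime $p$ and are not all rational. Then $p\ge5$, and $\cC$ has the fusion rules of $\cA_p$ or of $\cD_p$.
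\end{theorem}
\begin{proof}
In each of the cases (A) and (D), Proposition \ref{table} determines the character table, and hence the fusion rules. By \eqref{div} the categories $\cA_p$ and $\cD_p$ satisfy the hypothesis. Their ranks show that they realize the two cases.
\end{proof}

\section{Applications}

In this section we identify the categories. Recall that $\cC$ is {\it pseudo-unitary} if $\dim\cC=\FP\cC$. It then has a spherical structure in which every object has its Frobenius--Perron dimension \cite[Prop.~8.23]{eno}. We always use this structure.

\begin{proposition}\label{pu}
Assume that $\dim\cC$ is irrational and divides a prime $p$. Then $K_0(\cC)$ satisfies $(*)$, and $\dim\cC$ is Galois conjugate to $\FP\cC$.
\end{proposition}
\begin{proof}
By \eqref{div}, $R^-$ satisfies $(*)$. So $p\ge5$, and by Theorem \ref{codegrees} the rank of $\cC$ is $(p-1)/2$ or $(p+3)/2$. Both numbers lie strictly between $1$ and $p$.

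The codegrees of $R^+$ also divide $p$. If all were rational, then by the class equation \eqref{class} the rank would be $1$ or at least $p$. Hence $R^+$ satisfies $(*)$.

The two rings have the same rank, so they fall under the same case of Theorem \ref{codegrees}. Their irrational codegrees therefore form the same Galois orbit. This orbit contains $\dim\cC$, and by Proposition \ref{table} it contains $\FP\cC$.
\end{proof}

In the next three lemmas, $\cC$ is a pseudo-unitary fusion category whose dimension is irrational and divides $p$, and $n$ is as in Proposition \ref{table}.

\begin{lemma}\label{functor} If $p\ge7$, there is a dominant tensor functor $\cA_n\to\cC$.
\end{lemma}
\begin{proof}
Let $X=X_3$, with dimension $\lambda=[3]=3-x$. We have $\lambda^2=1+\lambda+[5]$. In case (D), $x\equiv4\pmod\gp$, so $\varphi_1(X)=-1$ and $\varphi_1(X_5)=1$. Comparing character values, we get in both cases
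\begin{equation}\label{square}X^*\cong X,\qquad X\ot X\cong\one\oplus X\oplus X_5.\end{equation}

The number $\lambda$ generates $K$, so $\FP$ is the only character with value $\lambda$ at $X$. Thus $\lambda$ is a simple eigenvalue of the fusion matrix of $X$. Each connected component of the fusion graph supports an eigenvector for $\lambda$. Hence the graph is connected, and $X$ generates $\cC$.

By \eqref{square}, $\Hom(\one,X^{\ot3})$ is one-dimensional. Rotation acts on it by the indicator $\nu_3(X)$, a cube root of unity. The indicators lie in $\Q(\zeta_N)$, where $N$ is the order of the twist of $\cZ(\cC)$ \cite{ns1}. The primes dividing $N$ are those dividing the norm of $\dim\cC$ \cite[Th.~3.9]{bnrw}. So $N$ is a power of $p$, and $\nu_3(X)=1$.

We thus have a rotationally invariant trivalent vertex. The pivotal subcategory it generates, taken modulo negligible morphisms, is a trivalent category in the sense of Morrison, Peters and Snyder \cite[\S2]{mps}. Its space of diagrams with four boundary points has dimension at most $3$. Normalize the vertex so that the bigon has value $1$, and let $\beta$ be the value of the triangle. By \cite[Th.~A]{mps}, such a category satisfies $\lambda+\beta-\lambda\beta-2=0$. That is,
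$$\beta=\frac{\lambda-2}{\lambda-1}.$$

Let ${\sf I},{\sf H}\in\operatorname{End}_\cC(X\ot X)$ be the two trees with four ends, and let ${\sf U}$ be a cap followed by a cup. On the three summands in \eqref{square}, ${\sf I}$ acts by $(0,1,0)$, ${\sf U}$ by $(\lambda,0,0)$, and ${\sf H}$ by $(1,\beta,\gamma)$ for some $\gamma$. The trace of ${\sf H}$ vanishes because $\Hom(\one,X)=0$. So
$$1+\lambda\beta+(\lambda^2-\lambda-1)\gamma=0,$$
which gives $\gamma=-1/(\lambda-1)$. Therefore, in $\cC$,
$${\sf H}-{\sf I}=\frac1{\lambda-1}({\sf U}-{\rm id}).$$

Together with the values of the loop, the tadpole and the bigon, this relation presents the even part of the Temperley--Lieb category at $q=e^{\pi i/n}$, up to additive and idempotent completion \cite{fk,mps}. So that category has a pivotal functor to $\cC$ which sends the Jones--Wenzl projector on two strands to $X$.

Every negligible morphism of the Temperley--Lieb category factors through an object of dimension $0$ \cite{gw}. Such an object is sent to $0$, since nonzero objects of $\cC$ have positive dimension. Hence the functor factors through $\cA_n$. It is dominant because $X$ generates $\cC$.
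\end{proof}

\begin{lemma}\label{large} If $p\ge7$, then $\cC\simeq\cA_p$ or $\cC\simeq\cD_p$.
\end{lemma}
\begin{proof}
By Lemma \ref{functor} and \cite[Prop.~6.1]{bn}, there is a connected commutative algebra $B\in\cZ(\cA_n)$ such that $\cC$ is tensor equivalent to the category of $B$-modules in $\cA_n$. By \cite[Lemma~6.2.4]{egno},
$$\FP B=\frac{\FP\cA_n}{\FP\cC}=\frac np.$$
If $n=p$, then $B=\one$ and $\cC\simeq\cA_p$.

If $n=2p$, then $B=\one\oplus J$, for some half-braiding on $J$. Two such half-braidings differ by a tensor automorphism of the identity functor of $\cA_n$. This automorphism is trivial, because $\cA_n$ is generated by a simple object which occurs in its own square. The product $J\ot J\to\one$ is nonzero, since $\cC$ is semisimple, and so it is unique up to rescaling $J$. Thus $B$ is the algebra defining $\cD_p$.
\end{proof}

\begin{lemma}\label{five} If $p=5$, then $\cC\simeq\cA_5$ or $\cC\simeq\cD_5$.
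\end{lemma}
\begin{proof}
In case (A) the rank is $2$, and $\cC\simeq\Fib$ by \cite{o1}.

In case (D), $x^{-1/2}=(1+\sqrt5)/2$. By Proposition \ref{table}, $\varphi_1$ takes the values $(1\pm\sqrt5)/2$ at $Q_1$ and $Q_2$. Hence
$$Q_i\ot Q_i\cong\one\oplus Q_i,\qquad Q_1\ot Q_2\cong X_3\cong Q_2\ot Q_1.$$
By \cite{o1}, each $Q_i$ generates a subcategory $\cF_i\simeq\Fib$.

The functors $V\mapsto V\ot Q_2$ and $V\mapsto Q_2\ot V$ are equivalences from $\cF_1$ onto the $\cF_1$-bimodule category spanned by $Q_2$ and $X_3$. So they differ by a tensor autoequivalence of $\cF_1$. As $\Fib$ has only the trivial one, $Q_2$ has a half-braiding with $\cF_1$.

The identity functor of $\Fib$ has no nontrivial tensor automorphisms. Hence $Q_2$ and $\one$ have only one half-braiding each with $\cF_1$. They lie in different $\cF_1$-bimodule summands of $\cC$, so the half-braiding induced on $Q_2\ot Q_2\cong\one\oplus Q_2$ is the sum of these two. Thus $\cF_2$ lifts to the center of $\cC$ relative to $\cF_1$, and multiplication becomes a tensor functor $\cF_1\boxtimes\cF_2\to\cC$. It is bijective on simple objects, so $\cC\simeq\Fib\boxtimes\Fib$. The same holds for $\cD_5$, which satisfies the hypotheses.
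\end{proof}

These lemmas lead to our main theorem.

\begin{theorem}\label{main}
Let $\cC$ be a fusion category whose global dimension is irrational and divides a prime $p$. Then $p\ge5$, and $\cC$ is tensor equivalent to a Galois conjugate of $\cA_p$ or of $\cD_p$. It is determined up to equivalence by its dimension.
\end{theorem}
\begin{proof}
By Propositions \ref{pu} and \ref{table}, $p\ge5$ and $\FP\cC$ is the largest conjugate of $\dim\cC$. Let $\sigma\in\operatorname{Aut}\C$ be any automorphism taking $\dim\cC$ to its largest conjugate. Then $\cC^\sigma$ is pseudo-unitary. By Lemmas \ref{large} and \ref{five} it is equivalent to $\cA_p$ or to $\cD_p$. These two categories have different dimensions, and the choice of $\sigma$ depended only on $\dim\cC$. This proves the last assertion.
\end{proof}

The numbers $\dim\cA_p$ and $\dim\cD_p$ both have degree $(p-1)/2$. Their norms are $p^{(p-3)/2}$ and $p^{(p-1)/2}$. Hence:

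\begin{coro}\label{count}
For each prime $p\ge5$ there are exactly $p-1$ fusion categories, up to tensor equivalence, whose dimension is an irrational divisor of $p$. Each of them admits a modular structure, since $\cA_p$ and $\cD_p$ do.
\end{coro}

\begin{coro}\label{norm}
Let $\cC$ be a fusion category whose dimension has degree $d\ge2$ over $\Q$ and norm $p^a$, where $p$ is a prime and $a\le d$. Then $p=2d+1$, and one of the following holds:

(i) $a=d-1$, and $\cC$ is a Galois conjugate of $\cA_p$.

(ii) $a=d$, and $\cC$ is a Galois conjugate of $\cD_p$.
\end{coro}
\begin{proof}
By \cite{o2}, all conjugates of $\dim\cC$ generate the same ideal of algebraic integers. So $(\dim\cC)^d$ is a unit multiple of $p^a$, and $\dim\cC$ divides $p$. Now apply Theorem \ref{main}.
\end{proof}

In particular, an irrational dimension of prime norm occurs only for $\Fib$ and its conjugate, the Yang--Lee category. An irrational dimension whose norm is the square of a prime occurs only for the conjugates of $\Fib\boxtimes\Fib$ and of $\cA_7$.

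\begin{rema}
The product of $\Fib$ with the Yang--Lee category has global dimension $5$. It has the fusion rules of $\cD_5$, in accordance with Theorem \ref{rules}, but none of its Galois conjugates is pseudo-unitary. So the hypothesis of Theorem \ref{rules} alone does not imply the conclusion of Theorem \ref{main}.
\end{rema}

\end{document}
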